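\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Existential closedness for the Gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eterovi\'c and Padgett showed that a subvariety of $\C^n\times\C^n$ with no constant coordinate meets the graph of the Gamma function in a Zariski dense set if it dominates the first factor. They conjectured that dominance may be weakened to broadness and freeness. We decide this conjecture for every $n$: it holds for $n\le 2$ and fails for $n\ge 3$. For all $n$, we also prove density for varieties over a curve whose coordinates have poles of distinct orders at some place. The solutions are found near walls of a tropical hypersurface. The second-order term in Stirling's formula displaces the graph away from the locus where the walls meet.
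\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The existential closedness problem for a transcendental function $f$ asks which systems of polynomial equations in $z_1,\dots,z_n$ and $f(z_1),\dots,f(z_n)$ have solutions. For the exponential function it was raised by Zilber \cite{zilber}. There the known cases include systems that impose no algebraic relation on the $z_i$, by Brownawell--Masser \cite{bm}, and systems in which the $z_i$ range over a curve, by Mantova--Masser \cite{mm}. For the modular function see Aslanyan \cite{asl}. Eterovi\'c and Padgett \cite{ep} took up the problem for the Gamma function, which is not periodic and satisfies no algebraic differential equation. They solved it when there is no relation on the $z_i$, and proposed a conjecture for the general case. The first case left open is that of a single equation
\[ F(z_1,z_2,\Gamma(z_1),\Gamma(z_2))=0 \]
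on a plane curve. Here we solve that case, and show that the conjecture fails as soon as there is a third variable.

To state the results, write $(z,w)$ for the coordinates on $\C^n\times\C^n$. A \emph{$\Gamma$-point} is a point at which no $z_i$ is a pole of $\Gamma$ and $w_i=\Gamma(z_i)$ for all $i$. An irreducible variety $V$ is \emph{broad} if no subsystem of its equations is overdetermined. It is \emph{free} if it has no constant coordinate and does not lie over a weakly special variety in the sense of \cite{ep}, that is, over a proper subvariety on which the functions $\Gamma(z_i)$ are algebraically dependent. We take these conditions in the form of Definition \ref{def:free}. The conjecture is the statement
\begin{equation}\tag{$\mathrm{EC}_n$}
\text{the $\Gamma$-points are Zariski dense in every broad and free } V\subseteq \C^n\times\C^n .
\end{equation}

\begin{theorem}\label{thm:two} {\rm(Two variables)}
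Let $V\subseteq\C^2\times\C^2$ be an irreducible variety of dimension at least two. Suppose that no coordinate is constant on $V$, and that $z_2-z_1$ is not an integer constant on $V$. Then the $\Gamma$-points are Zariski dense in $V$.
\end{theorem}

\begin{theorem}\label{thm:counter} {\rm(Three or more variables)}
For $n\ge3$ the variety
\[ V_n=\{z_2=1-z_1,\quad z_3=-4z_1^2,\quad w_1w_2=\pi,\quad w_j=z_j \text{ for } j\ge4\} \]
is broad and free, and has no $\Gamma$-point.
\end{theorem}

The lines $z_2=z_1+k$, $k\in\Z$, are weakly special because $\Gamma(z+1)=z\Gamma(z)$. So every broad and free variety in two variables satisfies the hypotheses of Theorem \ref{thm:two}. Since the case $n=1$ is proved in \cite{ep}, we obtain:

\begin{corollary}
The statement $(\mathrm{EC}_n)$ is true if and only if $n\le2$.
\end{corollary}

The counterexample rests on the reflection formula. The line $z_2=1-z_1$ is not weakly special, but over it an algebraic equation can confine $z_1$ to an arithmetic progression. Section \ref{sec:counter} contains a variant in which the poles of $\Gamma$ play no role, and another based on the duplication formula. All three examples are excluded if one strengthens freeness by forbidding every relation $z_i\in\Q z_j+\Q$ with $i\neq j$. This is the hypothesis of the Schanuel-type conjecture that \cite{ep} bases on suggestions of Kirby. We do not know whether this amended statement holds for $n\ge3$. The following case of it holds for all $n$.

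\begin{theorem}\label{thm:distinct} {\rm(Poles of distinct orders)}
Let $V\subseteq\C^n\times\C^n$ be an irreducible variety of dimension at least $n$ with no constant coordinate, whose projection to the first factor is a curve. Suppose that at some place of this curve $z_1,\dots,z_n$ all have poles, of pairwise distinct orders. Then the $\Gamma$-points are Zariski dense in $V$.
\end{theorem}

For example, this applies to equations in $t,\Gamma(t),\Gamma(t^2),\dots,\Gamma(t^n)$. The pole orders for $V_3$ are $1,1,2$, so the hypothesis of distinctness cannot be omitted.

Our proofs locate zeros where two terms of a sum dominate the others. This is the classical method for exponential sums, surveyed by Langer \cite{langer}. Tropical geometry was applied to existential closedness by Gallinaro \cite{gal}. The feature particular to $\Gamma$ is explained informally in Section \ref{subsec:idea}.

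Section \ref{sec:background} fixes definitions and recalls Stirling's formula, and Section \ref{sec:walls} gives the criterion we use to produce solutions. Theorems \ref{thm:distinct}, \ref{thm:two} and \ref{thm:counter} are proved in Sections \ref{sec:distinct}, \ref{sec:two} and \ref{sec:counter} respectively.

\section{Background}\label{sec:background}

\subsection{Broad and free varieties}

For an irreducible variety $V\subseteq\C^n\times\C^n$, let $A(V)\subseteq\C^n$ be the Zariski closure of its projection to the first factor.

\begin{definition}\label{def:free}
\begin{enumerate}
\item {\rm(Weakly special)} An irreducible variety $W\subsetneq\C^n$ is \emph{weakly special} if the $\Gamma$-points are not Zariski dense in $W\times\C^n$.
\item {\rm(Broad)} $V$ is \emph{broad} if for every $I\subseteq\{1,\dots,n\}$ its projection to the coordinates $(z_i,w_i)_{i\in I}$ has dimension at least $|I|$.
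\item {\rm(Free)} $V$ is \emph{free} if none of the $2n$ coordinates is constant on $V$, and $A(V)$ is contained in no weakly special variety.
\end{enumerate}
\end{definition}

We need one result from \cite{ep}.

\begin{theorem}\label{thm:ep} {\rm(Dominant projection, \cite[Theorem 1.1]{ep})}
If $V\subseteq \C^n\times\C^n$ has no constant coordinate and $A(V)=\C^n$, then the $\Gamma$-points are Zariski dense in $V$.
\end{theorem}

\subsection{Varieties over a curve}\label{subsec:curve}

Throughout the paper we write
\[ z=re^{i\theta},\qquad |\theta|<\pi,\qquad \ell=\log r, \]
and use principal branches of powers and logarithms. Estimates refer to the limit $r\to\infty$, and $\eps$ denotes a small positive constant that may be decreased from line to line.

Let $\PP$ be the field of Puiseux series in $1/z$ that converge for large $|z|$. It is algebraically closed. A non-zero $y\in\PP$ has the form $y=cz^\rho(1+O(r^{-\eps}))$ with $c\neq0$, and we call $\rho\in\Q$ its \emph{order}.

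Consider a sequence of discs $D_\nu$ in the slit plane, with centers of modulus $r_\nu\to\infty$ and radii at most $r_\nu/2$. A function $a$ is \emph{moderate} on these discs if, for large $\nu$, it is holomorphic and zero-free on $D_\nu$ and $\log|a|=O(\log r_\nu)$ uniformly. Every non-zero element of $\PP$ is moderate.

Suppose now that $V$ is irreducible, has no constant coordinate, and that $C=A(V)$ is a curve. If $\dim V=n+1$, then $V=C\times\C^n$ is the union of the hypersurfaces $\{w_1=z_1+c\}$, $c\in\C$. Each of these is irreducible, lies over $C$ and has no constant coordinate. So in proving density we may assume
\[ \dim V=n. \]
Let $K=\C(C)$. The generic fiber of $V\to C$ is the zero set of an irreducible polynomial
\[ F=\sum_{\alpha\in S}a_\alpha w^\alpha\in K[w_1,\dots,w_n],\qquad a_\alpha\neq0 . \]
Over all but finitely many points of $C$, the zeros of $F$ lie in $V$. Since no $w_i$ vanishes on $V$, the polynomial $F$ is not divisible by any $w_i$, and $|S|\ge2$.

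A place of $C$ at which a function $y\in K$ has a pole gives an embedding $K\to\PP$ with $y\mapsto z$. We call such an embedding a \emph{branch}. Once a branch is chosen, the $z_j$ and $a_\alpha$ are functions of $z$, and we put
\[ f(z)=\sum_{\alpha\in S}a_\alpha\prod_j\Gamma(z_j)^{\alpha_j},\qquad v=(v_1,\dots,v_n),\qquad v_j=\log|\Gamma(z_j)| . \]
A \emph{solution} is a zero of $f$ at which no $z_j$ is a pole of $\Gamma$. Every sufficiently large solution gives a $\Gamma$-point of $V$.

\begin{lemma}\label{lem:dense} {\rm(Criteria for density)}
Each of the following conditions implies that the $\Gamma$-points are Zariski dense in $V$.
\begin{enumerate}
\item\label{d:res} The variable $w_1$ occurs in $F$, and for every non-zero $H\in K[w_2,\dots,w_n]$ there are arbitrarily large solutions at which $H(\Gamma(z_2),\dots,\Gamma(z_n))\ne0$.
\item\label{d:ratio} $n=2$, and for every non-zero $H\in K[T]$ there are arbitrarily large solutions at which $H(\Gamma(z_2)/\Gamma(z_1))\neq0$.
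\item\label{d:deep} $n=2$, and there is a sequence of solutions tending to infinity along which $\|v\|/\ell\to\infty$.
\end{enumerate}
\end{lemma}

We call a sequence as in \eqref{d:deep} \emph{deep}.

\begin{proof}
Let $Z\subsetneq V$ be closed. Its generic fiber over $C$ has dimension at most $n-2$, so some non-zero $H\in K[w_2,\dots,w_n]$ vanishes on $Z$ outside finitely many fibers. This proves \eqref{d:res}.

If $n=2$, the generic fiber of $Z$ is finite. Outside finitely many fibers, at the points of $Z$ with $w_1w_2\neq0$, each of $w_1$, $w_2$ and $w_2/w_1$ is then a root of a fixed non-zero polynomial over $K$. This gives \eqref{d:ratio}. It also gives $\log|w_j|=O(\ell)$ at such points, and hence \eqref{d:deep}.
\end{proof}

\subsection{Stirling's formula}

Let $\Omega$ be the set of points at distance at least one from $(-\infty,0]$. Uniformly as $z\to\infty$ in $\Omega$,
\begin{align}
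\log|\Gamma(z)|&=\Re(z\log z-z)+O(\ell)=r\big((\ell-1)\cos\theta-\theta\sin\theta\big)+O(\ell),\label{eq:stirling}\\
\Gamma'(z)/\Gamma(z)&=\ell+O(1).\label{eq:digamma}
\end{align}
In the right half-plane these are standard \cite[\S5.11]{dlmf}. They extend to the rest of $\Omega$ by the reflection formula
\begin{equation}\label{eq:reflection}
\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z,
\end{equation}
since $\log|\sin\pi z|=\pi|\Im z|+O(1)$ and $\cot\pi z=O(1)$ for $|\Im z|\ge1$.

We also use the full expansion \cite[(5.11.8)]{dlmf}. Uniformly for bounded $h$ and $|\theta|\le 3\pi/4$,
\begin{equation}\label{eq:ratio}
\frac{\Gamma(z+h)}{\Gamma(z)}\sim z^h\exp\sum_{k\ge2}\frac{(-1)^k\,(B_k(h)-B_k(0))}{k(k-1)\,z^{k-1}},
\end{equation}
where the $B_k$ are the Bernoulli polynomials.

\section{Solutions near a wall}\label{sec:walls}

\subsection{The idea of the proof}\label{subsec:idea}

The logarithm of the modulus of the $\alpha$-th term of $f$ is $\alpha\cdot v+O(\ell)$. At a zero of $f$, the vector $v$ must therefore lie near a \emph{wall}, that is, near a codimension one cone in the normal fan of the Newton polytope of $F$. We look for places where $v$ crosses a wall far away from the other walls.

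For the equation $e^z+e^{\sqrt2z}=1$ there are no such places. The vector $(\Re z,\sqrt2\Re z)$ moves along a line through the origin, where all three walls meet. For
\[ \Gamma(z)+\Gamma(2z)=1 \]
the same happens to first order, since $v\approx \ell\,(\Re z,2\Re z)$. However, the term $\theta\sin\theta$ in \eqref{eq:stirling} bends the curve $|\Gamma(z)|=1$ away from the imaginary axis, to $\Re z\approx \pi r/(2\ell)$. Along that curve
\[ v_2-2v_1\approx \pi(\log2)\,r/\ell . \]
So the path of $v$ is displaced from the origin, and it crosses the wall $\R_{>0}(-1,0)$. There we find solutions at which $\Gamma(2z)$ is close to $1$ and $\Gamma(z)$ is smaller than any power of $r$. These solutions form a deep sequence, so density comes together with existence.

\subsection{Crossing a wall}

Let $\D$ be the open unit disc, with coordinate $\zeta$.

\begin{lemma}\label{lem:corner} {\rm(A corner produces a zero)}
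Let $f_\nu=\sum_{\alpha\in S}f_{\alpha,\nu}$ be a sequence of finite sums of holomorphic functions on $\D$, and let $\lambda_\nu\to+\infty$. Let $E\subseteq S$ have at least two elements, and let $c_\alpha$, $\alpha\in E$, be distinct complex numbers. Suppose that, uniformly on $\D$,
\[ \lambda_\nu^{-1}\log|f_{\alpha,\nu}(\zeta)|\longrightarrow
\begin{cases}\Re(c_\alpha\zeta),&\alpha\in E,\\-\infty,&\alpha\notin E.\end{cases}\]
Then $f_\nu$ has a zero in $\D$ for all large $\nu$.
\end{lemma}

\begin{proof}
Put $h=\max_{\alpha\in E}\Re(c_\alpha\zeta)$ and $u_\nu=\lambda_\nu^{-1}\log|f_\nu|$. Then $u_\nu\le h+o(1)$, and $u_\nu\to h$ pointwise outside finitely many lines.

Suppose that $f_\nu$ is zero-free along a subsequence. The corresponding $u_\nu$ are harmonic, uniformly bounded above, and bounded at one point. By Harnack's inequality a further subsequence converges locally uniformly to a harmonic function, which equals $h$ by continuity. Being smooth at $0$ and positively homogeneous of degree one, $h$ is real-linear. The inequalities $\Re(c_\alpha\zeta)\le h$ then force all the $c_\alpha$ to be equal, a contradiction.
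\end{proof}

\begin{proposition}\label{prop:wall} {\rm(Zeros near a wall)}
Let $z_1=z$, let $z_2,\dots,z_n\in\PP$ have orders in $(0,1]$, and put $\kappa_j=\lim z_j/z$. Let $x_\nu\to\infty$, and write $r=|x_\nu|$, $\ell=\log r$. Let $S\subset\Z^n$ be finite, and let $a_\alpha$, $\alpha\in S$, be moderate on the discs $|z-x_\nu|<\ell$. Suppose that there is a subset $E\subseteq S$ with $|E|\ge2$ such that, for large $\nu$:
\begin{enumerate}
\item {\rm(Stirling condition)} each $z_j(x_\nu)$ is at distance at least $r^\eps$ from $(-\infty,0]$;
\item {\rm(Wall condition)} $\alpha\cdot v(x_\nu)$ takes a common value $M_\nu$ on $E$, and is at most $M_\nu-r^\eps$ on $S\setminus E$;
\item {\rm(Transversality)} the numbers $\alpha\cdot\kappa$, $\alpha\in E$, are distinct.
\end{enumerate}
Then for large $\nu$ the function $\sum_\alpha a_\alpha\prod_j\Gamma(z_j)^{\alpha_j}$ has a zero in $|z-x_\nu|<\ell$. At this zero all the $z_j$ lie in $\Omega$.
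\end{proposition}

\begin{proof}
On the disc we have $dz_j/dz=\kappa_j+O(r^{-\eps})$. So $z_j$ moves by $O(\ell)$ and stays in $\Omega$. By \eqref{eq:digamma}, the logarithmic derivative of $\Gamma(z_j)$ with respect to $z$ is $\kappa_j\ell+O(1)$. Therefore
\[ v_j(x_\nu+\ell\zeta)=v_j(x_\nu)+\ell^2\Re(\kappa_j\zeta)+O(\ell),\qquad \zeta\in\D . \]
Divide the sum by $e^{M_\nu}$, and apply Lemma \ref{lem:corner} with $\lambda_\nu=\ell^2$ and $c_\alpha=\alpha\cdot\kappa$.
\end{proof}

\subsection{Critical sequences}

Near the positive imaginary axis we use the parameter $\tau$ defined by
\[ \theta=\tfrac\pi2-\tau/\ell . \]
By \eqref{eq:stirling}, uniformly for bounded $\tau$,
\begin{equation}\label{eq:tau}
\log|\Gamma(z)|=r\big(\tau-\tfrac\pi2+o(1)\big).
\end{equation}

\begin{definition} {\rm(Critical sequence)}
A sequence tending to infinity is \emph{critical} if $\tau\to\pi/2$ along it.
\end{definition}

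A critical sequence stays critical when each term is moved by at most $\ell$. By \eqref{eq:tau} and the intermediate value theorem, for any radii $r_\nu\to\infty$ there is a critical sequence $x_\nu$ with $|x_\nu|=r_\nu$ and $|\Gamma(x_\nu)|=1$ for large $\nu$.

\begin{lemma}\label{lem:other} {\rm(Arguments of a different order)}
Let $y\in\PP$ have order $\rho>0$, $\rho\neq1$.
\begin{enumerate}
\item\label{o:bound} Uniformly for $\tau\in[1,2]$ we have $|\Im y|\ge r^{\rho/2}$ for large $r$, and $\log|\Gamma(y)|=O(r^\rho\ell)$.
\item\label{o:sign} There is a sign $\sigma=\pm1$ such that $\log|\Gamma(y)|=\sigma\, r^{\rho+o(1)}$ along every critical sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=cz^\rho(1+O(r^{-\eps}))$, and let $\phi\in(-\pi,\pi]$ be the argument of $ce^{i\rho\pi/2}$. For $\tau\in[1,2]$ the principal argument of $y$ is
\[ \phi-\rho\tau/\ell+O(r^{-\eps}). \]
So $|\Im y|$ is at least a constant multiple of $|y|/\ell$, and \eqref{o:bound} follows from \eqref{eq:stirling}. Since $\log|y|=\rho\ell+O(1)$, the same formula gives, along a critical sequence,
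\[ \frac{\log|\Gamma(y)|}{|y|}=
\begin{cases}
\rho\,\ell\cos\phi+O(1),&\cos\phi\neq0,\\
\frac\pi2(\pm\rho^2-1)+o(1),&\phi=\pm\frac\pi2 .
\end{cases}\]
The constant in the second line is non-zero because $\rho\ne1$. This proves \eqref{o:sign}.
\end{proof}

\section{Poles of distinct orders}\label{sec:distinct}

When the pole orders are distinct, the coordinates of $v$ have well separated sizes, and the wall can be chosen lexicographically.

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
We use the notation of Section \ref{subsec:curve}. Renumber so that $w_1$ occurs in $F$, and so that $z_1$ has the largest pole order among the $z_j$ for which $w_j$ occurs. Choose a branch at the given place with $z_1=z$. The orders of $z_2,\dots,z_n$ are positive, distinct, and different from $1$.

\smallskip\noindent\emph{Step 1: An ordering of the monomials.}
Put $v'=(v_2,\dots,v_n)$, and let $\beta\in\Q^{n-1}$ be non-zero. By Lemma \ref{lem:other}\eqref{o:sign}, along every critical sequence we eventually have $|\beta\cdot v'|\ge r^\eps$, and the sign of $\beta\cdot v'$ depends only on $\beta$. Write $\beta\succ0$ if this sign is positive. This makes $\Q^{n-1}$ a totally ordered vector space.

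It follows that every non-zero $H\in K[w_2,\dots,w_n]$ has a single dominant term along a critical sequence, so that $H(\Gamma(z_2),\dots,\Gamma(z_n))$ is eventually non-zero. By Lemma \ref{lem:dense}\eqref{d:res}, it is enough to find a critical sequence of solutions.

\smallskip\noindent\emph{Step 2: Choice of the wall.}
Write the elements of $S$ as $(k,\beta)\in\Z\times\Z^{n-1}$. Some have $k=0$ and some have $k>0$. Let $\beta_0$ be the greatest $\beta$ with $(0,\beta)\in S$, and let
\[ s=\max\{(\beta-\beta_0)/k : (k,\beta)\in S,\ k>0\}. \]
Then $\beta-ks\preceq\beta_0$ for all $(k,\beta)\in S$. Let $E$ be the set where equality holds. It has at least two elements, and they have distinct values of $k$.

\smallskip\noindent\emph{Step 3: Crossing the wall.}
The vector $s$ involves only indices $j$ for which $w_j$ occurs in $F$, and these $z_j$ have order less than one. By \eqref{eq:tau} and Lemma \ref{lem:other}\eqref{o:bound},
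\[ v_1+s\cdot v'=r\big(\tau-\tfrac\pi2+o(1)\big),\qquad \tau\in[1,2]. \]
Hence there is a critical sequence $x_\nu$ on which $v_1=-s\cdot v'$. On this sequence
\[ (k,\beta)\cdot v=(\beta-ks)\cdot v', \]
so the wall condition holds for $E$ by Step 1.

We apply Proposition \ref{prop:wall} to the variables that occur in $F$. The Stirling condition holds by Lemma \ref{lem:other}\eqref{o:bound}. Transversality holds because $(k,\beta)\cdot\kappa=k$. We obtain zeros of $f$ within distance $\ell$ of the $x_\nu$, and they again form a critical sequence. By Lemma \ref{lem:other}\eqref{o:bound}, none of $z_1,\dots,z_n$ is real at these zeros, so they are solutions.
\end{proof}

\section{Two variables}\label{sec:two}

In this section we prove Theorem \ref{thm:two}. By Theorem \ref{thm:ep} and Section \ref{subsec:curve}, we may assume that $V$ is a surface over a curve $C$. We may also assume that $w_1$ occurs in $F$. Choose a branch with $z_1=z$, and let $\rho$ be the order of $z_2$. Theorem \ref{thm:distinct} covers the case $\rho>0$, $\rho\neq1$. It remains to treat $\rho\le0$ and $\rho=1$.

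\subsection{A bounded coordinate}

\begin{proposition}\label{prop:bounded}
If $\rho\le0$, the $\Gamma$-points are Zariski dense in $V$.
\end{proposition}

\begin{proof}
The function $z_2$ is non-constant and has a finite limit. So $\Gamma(z_2)\in\PP$, and $z_2$ is not a pole of $\Gamma$ for large $z$. The field $K$ is algebraic over $\C(z_2)$, and $\Gamma$ is not an algebraic function. Therefore $H(\Gamma(z_2))$ is a non-zero element of $\PP$ for every non-zero $H\in K[w_2]$.

In particular $f=\sum_k b_k\Gamma(z)^k$, where the sum has at least two terms and each $b_k$ is a non-zero element of $\PP$. Take a critical sequence on which $v_1=0$. Proposition \ref{prop:wall}, with $n=1$ and $E$ the set of all exponents, gives arbitrarily large solutions. Now apply Lemma \ref{lem:dense}\eqref{d:res}.
\end{proof}

From now on $\rho=1$. We put
\[ a=\lim z_2/z_1\in\C^\times,\qquad \kappa=(1,a),\qquad \delta=z_2-z_1 . \]
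We call $F$ \emph{transverse} if $\alpha\cdot\kappa$ is not constant on $S$, and \emph{parallel} otherwise.

\subsection{Comparing the two Gamma factors}

Suppose that $a$ is real. Let $\Lambda=\log a$ if $a>0$, and $\Lambda=\log|a|-i\pi$ if $a<0$. For $\theta$ in a compact subset of $(0,\pi)$ we have $\log z_2=\log z+\Lambda+O(r^{-\eps})$. So \eqref{eq:stirling} gives
\begin{equation}\label{eq:linear}
v_2-av_1=a\Re(\Lambda z)+O(r^{1-\eps}).
\end{equation}
If $a=1$ and $\delta$ is unbounded, write $\delta=cz^\mu(1+O(r^{-\eps}))$ with $0<\mu<1$. Expanding $z_2\log z_2-z_2$ at $z$ gives
\begin{equation}\label{eq:sublinear}
v_2-v_1=\Re(cz^\mu\log z)+O(r^{\mu-\eps}),
\end{equation}
uniformly in the region $|\theta|\le\pi-1/\ell$. When $\delta$ is bounded there is no comparable displacement, and we use the following lemma instead.

\begin{lemma}\label{lem:quotient} {\rm(Bounded shifts)}
Let $h\in\PP$ be bounded and not an integer constant, and put $R=\Gamma(z+h)/\Gamma(z)$. Let $P_1,\dots,P_m\in\PP[T]$ be non-zero, and let $|\theta_0|\le\pi/2$. Then there are $\eta\in(0,\frac12)$ and $r_\nu\to\infty$ such that every $P_i(R)$ is moderate on the discs $|z-r_\nu e^{i\theta_0}|<\eta r_\nu$.
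\end{lemma}

\begin{proof}
Let $h_0=\lim h$, and let $P=\sum p_jT^j$ be one of the polynomials. All estimates are uniform for $|\theta|\le3\pi/4$. By \eqref{eq:ratio}, $R=z^{h_0}(1+o(1))$.

Suppose first that $h_0\notin\Q$. Each non-zero term $p_jR^j$ is asymptotic to a non-zero constant times $z^{\gamma_j}$, where $\gamma_j\in jh_0+\Q$. If $h_0$ is real, the $\gamma_j$ are distinct real numbers, so one term dominates and $P(R)$ is moderate. Otherwise
\[ P(R)=z^\gamma\big(Q(z^{i\Im h_0})+o(1)\big), \]
where $\gamma=\max\Re\gamma_j$ and $Q$ is a non-zero polynomial over $\C$. Along the ray $\theta=\theta_0$, the function $z^{i\Im h_0}$ runs infinitely often around a circle. Choose a point of that circle at which none of the $m$ polynomials $Q$ vanishes. Let $r_\nu$ be radii at which this point is attained, and take $\eta$ small.

Suppose next that $h_0\in\Q$. Substituting $h$ in \eqref{eq:ratio} gives an asymptotic expansion $\hat R$ of $R$ in the integral domain
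\[ \bigcup_{N\ge1}\C[L]((z^{-1/N})),\qquad L=\log z, \]
which contains $\PP$. We claim that $\hat R\notin\PP$.

If $h$ is not constant, then $\hat R$ is the product of $\exp((h-h_0)L)$ with a non-zero series free of $L$, so it involves $L$. If $h=h_0$, then $h_0\notin\Z$, and the generating function
\[ \sum_{k\ge0}\big(B_k(h_0)-B_k(0)\big)\frac{x^k}{k!}=\frac{x(e^{h_0x}-1)}{e^x-1} \]
has a pole at $x=2\pi i$. Thus $\limsup|B_k(h_0)-B_k(0)|^{1/k}=\infty$. The series in the exponent of \eqref{eq:ratio} diverges, and hence so does its exponential. This proves the claim.

Since $P$ splits into linear factors over $\PP$, it follows that $P(\hat R)\ne0$. So $P(R)$ is asymptotic to a non-zero constant times $z^\gamma(\log z)^k$ for some $\gamma\in\Q$ and $k\ge0$, and is moderate.
\end{proof}

\subsection{The transverse case}

Let $\Delta$ be the convex hull of $S$. If $\Delta$ is a segment, we regard it as having two edges with opposite outer normals. In all cases some linear combination of the outer normals, with positive coefficients, is zero.

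Let $u$ be the outer normal of an edge, and let $\chi\neq0$ be parallel to that edge. Suppose that $\chi\cdot\kappa\neq0$, and that there is a sequence satisfying the Stirling condition on which
\begin{equation}\label{eq:onray}
v=\beta u,\qquad \beta\ge r^\eps .
\end{equation}
Then Proposition \ref{prop:wall} applies, with $E$ the set of exponents on the edge. The vector $v$ varies by $O(\ell^2)$ on the discs used there, so the resulting solutions form a deep sequence. By Lemma \ref{lem:dense}\eqref{d:deep}, the $\Gamma$-points are then dense.

\begin{proposition}\label{prop:transverse}
If $F$ is transverse, the $\Gamma$-points are Zariski dense in $V$.
\end{proposition}

\begin{proof}
\emph{Case 1: $a$ is not real.} The map $z\mapsto(\Re z,\Re az)$ is a real-linear isomorphism $\C\to\R^2$. So each outer normal of $\Delta$ is a positive multiple of the image of a unique unit vector $e^{i\theta_0}$. Call the normal \emph{bad} if $e^{i\theta_0}$ or $ae^{i\theta_0}$ is a negative real number. At most two normals are bad, and two bad normals are not opposite. Hence some edge has a normal $u$ that is not bad.

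Let $\chi$ be parallel to this edge. Then $\chi\cdot\kappa\neq0$, because $a\notin\R$. For $\theta$ near $\theta_0$, formula \eqref{eq:stirling} gives
\[ v=r\ell\big((\Re e^{i\theta},\Re ae^{i\theta})+o(1)\big). \]
The function $\Re((\chi\cdot\kappa)e^{i\theta})$ changes sign at $\theta_0$. So there is a sequence with $\theta\to\theta_0$ on which $\chi\cdot v=0$. It satisfies the Stirling condition and \eqref{eq:onray}.

\smallskip\noindent\emph{Case 2: $a$ is real and $\delta$ is unbounded.} Put $d=v_2-av_1$. We claim that there is a sign $\sigma$ with the following property. For every $\chi\in\R^2$ with $\chi\cdot\kappa\neq0$, there is a sequence with bounded $\tau$ on which
\[ \chi\cdot v=0\quad\text{and}\quad\sigma d\ge r^\eps . \]
To see this we use the identity $\chi\cdot v=(\chi\cdot\kappa)v_1+\chi_2d$.

If $a<0$, then \eqref{eq:linear} gives $d=(a\pi+o(1))r$ for bounded $\tau$. By \eqref{eq:tau}, the function $\chi\cdot v/r$ converges locally uniformly to a non-constant affine function of $\tau$. The claim follows with $\sigma=-1$.

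If $a>0$, then $d=o(r)$ for bounded $\tau$. So $\chi\cdot v$ vanishes along some critical sequence, and it suffices to estimate $d$ along all critical sequences. For $a\ne1$, formula \eqref{eq:linear} gives
\[ d=\big(\tfrac\pi2\,a\log a+o(1)\big)\,r/\ell . \]
For $a=1$ we use \eqref{eq:sublinear}. Let $\phi$ be an argument of $ce^{i\mu\pi/2}$. Along a critical sequence $\log z$ has argument $(\frac\pi2+o(1))/\ell$, so $cz^\mu\log z$ has argument
\[ \phi+\big(\tfrac\pi2(1-\mu)+o(1)\big)/\ell . \]
Since $\mu<1$, the cosine of this angle eventually has a sign depending only on $\phi$, and its modulus is at least a constant times $1/\ell$. So $d$ has that sign, and $|d|$ is at least a constant times $r^\mu$. This proves the claim.

As $F$ is transverse, not every outer normal of $\Delta$ is parallel to $\kappa$. Since a positive combination of the normals vanishes, one of them satisfies $\sigma(u_2-au_1)>0$. For the corresponding edge, $\chi\cdot\kappa\neq0$. On the sequence given by the claim we have $v=\beta u$ with $\beta=d/(u_2-au_1)$, and this is \eqref{eq:onray}. The Stirling condition holds because the arguments of $z_1$ and $z_2$ tend to $\pm\pi/2$.

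\smallskip\noindent\emph{Case 3: $\delta$ is bounded.} Here $a=1$, so transversality means that $F$ is not homogeneous. With $R=\Gamma(z_2)/\Gamma(z_1)$ we have
\[ f=\sum_kP_k(R)\,\Gamma(z)^k, \]
where the sum has at least two terms and each $P_k\in K[T]$ is non-zero.

Let $H\in K[T]$ be non-zero. By hypothesis $\delta$ is not an integer constant, so Lemma \ref{lem:quotient} applies to $H$ and the $P_k$, with $\theta_0=\pi/2$. Take a critical sequence with the resulting radii $r_\nu$ on which $v_1=0$. Proposition \ref{prop:wall}, with $n=1$ and $E$ the set of all exponents, gives solutions inside the discs of Lemma \ref{lem:quotient}. There $H(R)\neq0$, and we conclude by Lemma \ref{lem:dense}\eqref{d:ratio}.
\end{proof}

\subsection{The parallel case}

If $F$ is parallel, there are coprime integers $p$ and $q>0$ with $p+qa=0$ such that $F$ is a Laurent monomial times a polynomial in $w_1^pw_2^q$. This polynomial has at least two terms, so on any branch it has a non-zero root $g\in\PP$. It therefore suffices to solve
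\begin{equation}\label{eq:binomial}
\Gamma(z_1)^p\,\Gamma(z_2)^q=g .
\end{equation}
The leading terms of Stirling's formula cancel in this equation. In the last two cases below we look for solutions along a ray of poles instead.

\begin{proposition}\label{prop:parallel}
If $F$ is parallel, the $\Gamma$-points are Zariski dense in $V$.
\end{proposition}

\begin{proof}
In each case we find a deep sequence of solutions of \eqref{eq:binomial}.

\smallskip\noindent\emph{Case 1: $a\neq\pm1$.} Then $\Re\Lambda\neq0$, so there is $\theta_0\in(0,\pi)$ with $\Re(\Lambda e^{i\theta_0})=0$. Fix $\eps<1$ for which \eqref{eq:linear} holds. On the disc $z=r_\nu e^{i\theta_0}+r_\nu^{1-\eps/2}\zeta$,
\[ \log\big|\Gamma(z_1)^p\Gamma(z_2)^q/g\big|=q(v_2-av_1)+O(\ell)=r_\nu^{1-\eps/2}\big(\Re(qa\Lambda\zeta)+o(1)\big). \]
Lemma \ref{lem:corner}, applied to $\Gamma(z_1)^p\Gamma(z_2)^q/g-1$, gives a solution in the disc. There $\theta=\theta_0+O(r^{-\eps/2})$. By \eqref{eq:stirling}, $v_1/r$ tends to $-\pi/2$ if $\theta_0=\pi/2$, and to $\pm\infty$ otherwise.

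\smallskip\noindent\emph{Case 2: $a=1$ and $\delta$ is unbounded.} The equation is $\Gamma(z_2)=g\,\Gamma(z_1)$. Changing the branch at the given place replaces $c$ by $ce^{2\pi im\mu}$, where $m\in\Z$ is arbitrary. So we may assume that $ce^{i\mu\theta_0}$ is purely imaginary for some $\theta_0\in(-\pi,\pi]$. Then $cz^\mu\log z$ is purely imaginary at the point $x_\nu$ of modulus $r_\nu$ whose argument satisfies $\mu(\theta-\theta_0)+\arctan(\theta/\ell)=0$. This argument is
\begin{equation}\label{eq:angle}
\theta=\theta_0-\frac{\theta_0}{\mu\ell}+O(\ell^{-2}).
\end{equation}

Fix $\eps<\mu$ for which \eqref{eq:sublinear} holds. The estimate \eqref{eq:angle} is valid throughout the disc $z=x_\nu+r_\nu^{1-\eps/2}\zeta$. So this disc lies in the region $|\theta|\le\pi-1/\ell$, even when $\theta_0=\pi$. On it,
\[ \log\big|\Gamma(z_2)/(g\,\Gamma(z_1))\big|=r_\nu^{\mu-\eps/2}(\log r_\nu)\big(\Re(c\mu e^{i(\mu-1)\theta_0}\zeta)+o(1)\big), \]
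and Lemma \ref{lem:corner} gives a solution. By \eqref{eq:stirling} and \eqref{eq:angle}, $v_1/r$ tends to $\frac\pi2(\mu^{-1}-1)\neq0$ if $\theta_0=\pm\pi/2$, and to $\pm\infty$ otherwise.

\smallskip\noindent\emph{Case 3: $a=-1$.} The equation is $\Gamma(z_1)\Gamma(z_2)=g$. Put $y=1-z_2=z(1+O(r^{-\eps}))$, and consider the equation
\[ \sin\pi y=G,\qquad G:=\frac{\pi\,\Gamma(z)}{g\,\Gamma(y)} . \]
On the disc $z=r_\nu(1+\zeta/2)$ the function $G$ is holomorphic and zero-free, and
\[ \log|G|=o(r_\nu),\qquad \log|e^{\pm i\pi y}|=r_\nu\big(\Re(\pm\tfrac{i\pi}2\zeta)+o(1)\big). \]
Lemma \ref{lem:corner} gives a zero of $\sin\pi y-G$ in the disc. There $\sin\pi y\neq0$, so $z_2\notin\Z$, and \eqref{eq:reflection} shows that the zero is a solution. On these discs $v_1/r\to+\infty$.

\smallskip\noindent\emph{Case 4: $a=1$ and $\delta$ is bounded.} The equation is again $\Gamma(z_2)=g\,\Gamma(z_1)$. At the same place choose instead a branch with $1-z_1=z$. Then $1-z_2=z+h$, where $h=-\delta$ is bounded and is not an integer constant. Put
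\[ R=\Gamma(z+h)/\Gamma(z),\qquad b=e^{i\pi h}\in\PP . \]
Note that $b-b^{-1}$ is a non-zero element of $\PP$. By \eqref{eq:reflection}, at points where neither $z$ nor $z+h$ is an integer our equation is $\sin\pi z=gR\sin\pi(z+h)$, that is,
\begin{equation}\label{eq:sines}
(1-gbR)\,e^{i\pi z}-(1-gb^{-1}R)\,e^{-i\pi z}=0 .
\end{equation}

By Lemma \ref{lem:quotient} with $\theta_0=0$, the functions $R$ and $1-gb^{\pm1}R$ are moderate on discs $z=r_\nu(1+\eta\zeta)$. Lemma \ref{lem:corner}, with $\lambda_\nu=r_\nu$, gives a root of \eqref{eq:sines} in each disc with $\nu$ large. At this root
\[ e^{2\pi iz}=\frac{1-gb^{-1}R}{1-gbR},\qquad e^{2\pi iz}-1=\frac{gR\,(b-b^{-1})}{1-gbR}. \]
Both right-hand sides are moderate. Hence $\sin\pi z\neq0$ and $\log|\sin\pi z|=O(\ell)$. It follows that $\sin\pi(z+h)\neq0$ as well, so the root is a solution. Finally
\[ v_1=\log|\Gamma(1-z)|=-\log|\Gamma(z)|+O(\ell), \]
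so $v_1/r\to-\infty$.
\end{proof}

Theorem \ref{thm:distinct} and Propositions \ref{prop:bounded}, \ref{prop:transverse} and \ref{prop:parallel} together prove Theorem \ref{thm:two}.

\section{Counterexamples}\label{sec:counter}

\subsection{A criterion for freeness}

Freeness refers to all varieties containing $A(V)$, but it can be checked on $A(V)$ itself.

\begin{lemma}\label{lem:free}
Let $A\subseteq\C^n$ be irreducible with no constant coordinate. Suppose that the meromorphic functions $\Gamma(z_1),\dots,\Gamma(z_n)$ on $A$ are algebraically independent over $\C(A)$. Then $A$ is contained in no weakly special variety.
\end{lemma}

\begin{proof}
Suppose that $W\supseteq A$ is weakly special. Then there are regular functions $c_\alpha$ on $W$, finitely many and not all zero, such that $\sum c_\alpha\Gamma(z)^\alpha=0$ on $W$ away from the poles. Here $\Gamma(z)^\alpha=\prod_j\Gamma(z_j)^{\alpha_j}$.

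Let $W'\subseteq W\times\mathbb P^M$ be the closure of the graph of the rational map $[c_\alpha]$. By continuity, $\sum x_\alpha\Gamma(z)^\alpha=0$ at every point $(z,[x_\alpha])\in W'$ away from the poles. The projection $W'\to W$ is surjective. So over the generic point of $A$ there is a point $[x_\alpha]$ whose coordinates are algebraic over $\C(A)$. This gives a non-trivial algebraic relation among the $\Gamma(z_j)$ on $A$, a contradiction.
\end{proof}

\subsection{Varieties without $\Gamma$-points}

The mechanism is the analogue of the familiar fact that $e^{2\pi it}=1$ implies $e^{2\pi it^2}=1$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The variety $V_n$ is parametrized by $z_1$, $w_2\neq0$, $w_3$ and $z_4,\dots,z_n$. So it is irreducible and has no constant coordinate. There is one parameter for each index, so $V_n$ is broad.

To prove freeness, put $t=z_1$ and let $t=re^{i\pi/8}$, $r\to\infty$. Then
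\begin{gather*}
\log|\sin\pi t|\sim \pi\sin(\tfrac\pi8)\,r,\qquad \log|\Gamma(t)|\sim\cos(\tfrac\pi8)\,r\ell,\\
\log|\Gamma(-4t^2)|\sim-4\sqrt2\,r^2\ell .
\end{gather*}
These rates of growth are of different orders, and all exceed $\ell$. So in any non-zero polynomial in the three functions with coefficients in $\C(t)$, one term dominates. By \eqref{eq:reflection}, it follows that $\Gamma(t)$, $\Gamma(1-t)$ and $\Gamma(-4t^2)$ are algebraically independent over $\C(t)$. The coordinates $z_4,\dots,z_n$ are further independent variables on $A(V_n)$, and $\Gamma$ is transcendental. So all $n$ functions $\Gamma(z_j)$ are algebraically independent over $\C(A(V_n))$. By Lemma \ref{lem:free}, $V_n$ is free.

At a $\Gamma$-point of $V_n$ we would have $\Gamma(t)\Gamma(1-t)=\pi$, so that $\sin\pi t=1$ and $t=\frac12+2k$ with $k\in\Z$. But then $z_3=-(4k+1)^2$ is a pole of $\Gamma$.
\end{proof}

\begin{example} {\rm(Poles are not the cause)}
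For $n=5$, consider the variety
\[ z=(t,\ 1-t,\ 2t^2,\ 1-2t^2,\ s),\qquad w_1w_2=\pi,\qquad s\,(w_3w_4-\pi)=1 . \]
It is parametrized by an open set of values of $z_1,w_2,w_3,w_4,w_5$, so it is irreducible and broad. It is free by the argument above, since on the same ray
\[ \log|\sin2\pi t^2|\sim\sqrt2\,\pi r^2,\qquad \log|\Gamma(2t^2)|\sim2\sqrt2\,r^2\ell . \]
At a $\Gamma$-point we would again have $t\in\frac12+2\Z$, and therefore $2t^2\in\frac12+2\Z$. All of $\Gamma(z_1),\dots,\Gamma(z_4)$ are then finite, and $w_3w_4=\pi$. This contradicts the last equation.
\end{example}

\begin{example} {\rm(The duplication formula)}
It is not enough to exclude the relations $z_i+z_j\in\Z$. For $n=4$, consider
\[ z=\big(t,\ t+\tfrac12,\ 2t,\ (t\log2)^2/\pi^2\big),\qquad w_1w_2=2\sqrt\pi\,w_3 . \]
This variety is irreducible. The functions $z_1,w_2,w_3,w_4$ are algebraically independent on it, so it is broad.

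Put $R=\Gamma(t+\frac12)/\Gamma(t)$. By the duplication formula
\[ \Gamma(t)\Gamma(t+\tfrac12)=2\sqrt\pi\,4^{-t}\,\Gamma(2t), \]
the four functions $\Gamma(z_j)$ generate the same field as $R$, $4^t$, $\Gamma(t)$ and $\Gamma(z_4)$. On the ray $\theta=\pi/8$, the logarithms of the moduli of the last three grow like $r$, $r\ell$ and $r^2\ell$. By Lemma \ref{lem:quotient}, any finitely many non-zero polynomials in $R$ over $\C(t)$ are moderate along a sequence on this ray. So the four functions are algebraically independent over $\C(t)$, and the variety is free.

At a $\Gamma$-point we would have $4^t=1$. Then $z_4=-k^2$ for some $k\in\Z$, which is a pole of $\Gamma$.
\end{example}

\end{document}
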